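\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\,\frac{dt}{t}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Local lower bounds on characteristics of quantum systems without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two versions of Shirokov's basic lemma on local lower bounds that hold for non-commuting states. We obtain explicit faithful local lower bounds on the quantum mutual information and the quantum conditional mutual information at every state, with no dimension or energy constraint. For discrete random variables, the minima of these two quantities over an $\ep$-ball are determined within $2\ep$ and $3\ep$, respectively, at every distribution.
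\end{abstract}

\tableofcontents

\section{Introduction}

For a function $f$ on quantum states put
\[
L_f(\rho|\ep)=\inf\{f(\sigma)\,|\,d(\rho,\sigma)\le\ep\},\qquad d(\rho,\sigma)=\tfrac12\|\rho-\sigma\|_1 .
\]
A lower bound on $L_f(\rho|\ep)$ is called \emph{faithful} if it tends to $f(\rho)\le+\infty$ as $\ep\to0$.

Shirokov \cite{LLB} found a general bound of this kind for nonnegative locally almost affine functions. For entropic functions with $f(\rho)<+\infty$ it reads
\begin{equation}\label{old}
f(\sigma)\ge f(\rho)-\tilde f(\rho\wedge\ep)-O(\ep\ln(1/\ep))\qquad\text{if }d(\rho,\sigma)\le\ep\text{ and }[\rho,\sigma]=0 .
\end{equation}
Here $\tilde f$ is the homogeneous extension of $f$, and $\rho\wedge\ep$ is $\rho$ with its eigenvalues capped at $\ep$. The error term was sharpened in \cite{AV}. Bounds under a rank or energy constraint for commuting and other quasi-classical pairs are given in \cite{LCB,AV}.

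Inequality (\ref{old}) has two limitations. First, it needs commutativity. This is circumvented in \cite{LLB} for the entropy, the energy and the conditional entropy of q-c states, but the mutual information is treated there only classically. Second, it can be far from the truth even for probability distributions (see Example \ref{ex-cl}).

For correlation measures of non-commuting states, the published continuity bounds known to us require a finite-dimensional subsystem \cite{W,BCKLZ} or an energy constraint on both states \cite{W,CHI,AAFW}. Local truncation converts the former into faithful lower bounds, but gives no guarantee of accuracy.

We address both limitations.
\begin{itemize}
\item Two basic lemmas (Section 3) hold for \emph{all} pairs of states. The first covers every characteristic analysed in \cite{LLB}, and also the quantum conditional mutual information (QCMI). The second covers all nonnegative locally almost affine functions that are invariant under local unitaries and dominated by a marginal entropy.
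\item For the mutual information we give an explicit faithful bound at every state. We also show that $L_f$ equals the value of a convex problem up to an error that does not depend on the state (Proposition \ref{p-mi}).
\item For the QCMI we prove an integral formula and an explicit faithful bound at every state, including states with infinite marginal entropies (Proposition \ref{p-cmi}).
\item For the classical mutual and conditional mutual information we determine $L_f$ within $2\ep$ and $3\ep$ at every distribution (Proposition \ref{p-cl}).
\end{itemize}

We build on the Alicki--Fannes--Winter (AFW) decomposition \cite{AF,W} and on Frenkel's integral formula \cite{F}. That formula was applied to continuity bounds in \cite{HT,BLT} and to the gap in the data processing inequality in \cite{J}. The new step in the first lemma is to apply the AFW decomposition to each layer of the integral separately. The new step in the second is a single reflection whose position depends on the pair of states.

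\section{Preliminaries}

\subsection{Quantum systems}

Hilbert spaces are separable and $\ep\in(0,1]$. We write $S$ for the von Neumann entropy, $D$ for the relative entropy and $h$ for the binary entropy. The function $\tilde h(x,y)=(x+y)h(x/(x+y))$ is nondecreasing in each argument, and
\[
g(x)=\tilde h(1,x)=(1+x)\ln(1+x)-x\ln x .
\]

A function $f$ with values in $[0,+\infty]$ is \emph{locally almost affine} (LAA) with constants $a,b\ge0$ if $\tilde f(X)=(\Tr X)f(X/\Tr X)$ satisfies
\begin{equation}\label{laa}
\tilde f(X)+\tilde f(Y)-a\tilde h(x,y)\le\tilde f(X+Y)\le\tilde f(X)+\tilde f(Y)+b\tilde h(x,y)
\end{equation}
for all positive operators $X,Y$ with finite traces $x,y$. For a real function $u$ we put
\[
\Delta_pu(\rho,\sigma)=u(p\rho+(1-p)\sigma)-pu(\rho)-(1-p)u(\sigma).
\]

We use three known facts.
\begin{enumerate}
\item The mutual information $I(\rho)=D(\rho\|\bigotimes_i\rho_i)$ of an $n$-partite state with marginals $\rho_i$ satisfies \cite{OP}
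\begin{equation}\label{chain}
D\bigl(\rho\,\big\|\,\textstyle\bigotimes_i\omega_i\bigr)=I(\rho)+\sum_iD(\rho_i\|\omega_i).
\end{equation}
\item If $A$ is finite-dimensional, then $S(A|Y)_\rho=S(\rho_A)-I(A\!:\!Y)_\rho$ satisfies $\Delta_pS(A|Y)\le h(p)$ \cite{K,AV}.
\item The QCMI $I(A\!:\!B|C)$ extends to a lower semicontinuous function on all states, with values in $[0,+\infty]$. It does not increase under channels on $A$ or on $B$, is at most $2S(\rho_B)$, and equals $I(A\!:\!BC)-I(A\!:\!C)$ if $\rho_A$ has finite rank \cite[Theorem 2]{CMI}.
\end{enumerate}

By \emph{truncations} we mean channels
\[
\Lambda_k(X)=Q_kXQ_k+\Tr[(I-Q_k)X]\,|\varphi\rangle\langle\varphi|,
\]
where the finite rank projectors $Q_k$ increase to $I$ and $\varphi$ is a unit vector in the range of $Q_1$. Acting on any subsystem, they converge to the identity pointwise in trace norm.

Given a state $\varrho$, let $\theta\in(0,\|\varrho\|]$ solve $\Tr(\varrho\wedge\theta)=\ep$, and set
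\begin{equation}\label{gamma}
\gamma=\ep^{-1}(\varrho\wedge\theta),\qquad z=1/\|\gamma\|\ge1,\qquad G=-\ln(z\gamma)\ge0,\qquad S_\ep(\varrho)=\ep S(\gamma).
\end{equation}
The operator $G$ is defined on $\supp\varrho$. It vanishes on every eigenvector on which $\varrho$ and $\ep\gamma$ differ. Hence
\begin{equation}\label{key}
S_\ep(\varrho)=\ep\ln z+\Tr G\varrho .
\end{equation}
Let $H\ge0$, let $\Tr H\varrho\le E$, and let $F_H(E)$ be the supremum of the entropy over states of energy at most $E$. Since $\theta\le\ep$ and $\ep\gamma\le\varrho$, we have
\begin{equation}\label{compare}
S_\ep(\varrho)\le\tilde S(\varrho\wedge\ep),\qquad S_\ep(\varrho)\le\ep F_H(E/\ep).
\end{equation}
In particular, $S_\ep(\varrho)\to0$ as $\ep\to0$ if $S(\varrho)<+\infty$.

\subsection{Frenkel's formula}

For a state $\rho$, a nonzero positive trace class operator $\omega$ and $t>0$, define
\[
m_t(\rho,\omega)=1-\Tr[\rho-t\omega]_+=\min_{0\le P\le I}\{\Tr(I-P)\rho+t\Tr P\omega\}
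\]
and $\lambda_t(\rho,\omega)=\min\{1,t\}-m_t(\rho,\omega)$. The variational expression shows that:
\begin{itemize}
\item $m_t$ is jointly concave, jointly continuous and nondecreasing in $\omega$;
\item $m_t$ does not decrease when a channel is applied to both arguments;
\item $0\le m_t(\rho,\omega)\le\min\{1,t\Tr\omega\}$ and $|m_t(\rho,\omega)-m_t(\sigma,\omega)|\le d(\rho,\sigma)$.
\end{itemize}

Frenkel's formula \cite{F}, in the form of \cite[Corollary 2.3]{HT}, can be written as
\begin{equation}\label{frenkel}
D(\rho\|\omega)=\int_0^\infty\lambda_t(\rho,\omega)\dt .
\end{equation}
It is proved there for states in finite dimensions. Both sides are lower semicontinuous and monotone under channels, so both are limits of their values along truncations. Thus (\ref{frenkel}) holds for all states. Rescaling $t$ extends it to unnormalized $\omega$, with the convention $D(\rho\|c\omega)=D(\rho\|\omega)-\ln c$.

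Let $\rho$ be a state of $AY$, where $A$ is finite-dimensional, and let $X>0$ act on $A$. By (\ref{chain}) and (\ref{frenkel}),
\begin{equation}\label{cond}
\int_0^\infty\lambda_t(\rho,X\otimes\rho_Y)\dt=-S(A|Y)_\rho-\Tr\rho_A\ln X .
\end{equation}
We also need the standard inequality
\begin{equation}\label{dom}
\rho\le X^{-1}\otimes\rho_Y\qquad\text{if }\Tr X\le1 .
\end{equation}
To check it, let $Xe_i=x_ie_i$ with $\{e_i\}$ orthonormal, and let $\xi=\sum_ie_i\otimes\xi_i$. The Cauchy--Schwarz inequality gives
\[
\|\rho^{1/2}\xi\|^2\le\sum_ix_i^{-1}\|\rho^{1/2}(e_i\otimes\xi_i)\|^2\le\sum_ix_i^{-1}\langle\xi_i|\rho_Y|\xi_i\rangle .
\]

\begin{lemma}\label{defect}
Let $A$ and $Y$ be arbitrary systems and $\gamma$ any state of $A$. Then the functions $w_t(\rho)=m_t(\rho,\gamma\otimes\rho_Y)$ are concave, and $\int_0^\infty\Delta_pw_t(\rho,\sigma)\,dt/t\le h(p)$ for all states $\rho,\sigma$.
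\end{lemma}

\begin{proof}
Concavity follows from the joint concavity of $m_t$. If $A$ is finite-dimensional and $\gamma>0$, the integral equals $\Delta_pS(A|Y)\le h(p)$ by (\ref{cond}).

In general, truncate $A$ and approximate $\gamma$ by states with support equal to the range of $Q_k$. The integrands are nonnegative and converge pointwise, so Fatou's lemma applies.
\end{proof}

\section{Basic lemmas}

Commutativity cannot simply be deleted from (\ref{old}).

\begin{example}
Take orthonormal vectors $\chi,\psi$ and the affine function $f(\varrho)=\ep^{-2}\langle\psi|\varrho|\psi\rangle$. Let $\rho$ and $\sigma$ be the pure states given by $\sqrt{1-\ep^2}\,\chi+\ep\psi$ and by $\chi$. Then $d(\rho,\sigma)=\ep$ and $\tilde f(\rho\wedge\ep)=\ep$, but $f(\rho)=1$ and $f(\sigma)=0$.
\end{example}

So more of the structure of $f$ has to be used. The first lemma cuts the layers of $f$ at height $\ep$, where (\ref{old}) cuts the eigenvalues of $\rho$.

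\begin{lemma}\label{layers}
Let $u_t$ and $v_t$ be concave real functions on the set of states, measurable in $t$ with respect to a measure $\mu$. Assume that for all states and all $p\in[0,1]$
\[
0\le\nu_t\doteq v_t-u_t\le c_t,\qquad\int\Delta_pu_t\,d\mu\le a\,h(p),\qquad\int\Delta_pv_t\,d\mu\le b\,h(p),
\]
where $c_t$ is a finite measurable function of $t$. Let $f\ge J\doteq\int\nu_t\,d\mu$, and let $\rho,\sigma$ be any states with $d(\rho,\sigma)\le\ep$.

\noindent{\rm A)} We have
\begin{equation}\label{lay-a}
f(\sigma)\ge\int[\nu_t(\rho)-\ep c_t]_+\,d\mu-(a+b)g(\ep).
\end{equation}
This bound is faithful if $f(\rho)=J(\rho)\le+\infty$.

\noindent{\rm B)} If $f(\rho)=J(\rho)<+\infty$, then
\begin{equation}\label{lay-b}
f(\rho)-f(\sigma)\le\int\min\{\nu_t(\rho),\ep c_t\}\,d\mu+(a+b)g(\ep).
\end{equation}
\end{lemma}

\begin{remark}
The proof also works on the set of q-c states and on the set of probability distributions. All the characteristics analysed in \cite{LLB} have the form $J$.
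\begin{itemize}
\item For the energy, $u_t=0$, $v_t(\rho)=\Tr\rho\,1_{(t,\infty)}(H)$ and $d\mu=dt$ on $(0,\infty)$.
\item For the conditional entropy of q-c states, $u_t=t$, $v_t(\rho)=\sum_k\Tr(p_k\rho_k\wedge tp_k)$ and $d\mu=dt/t$ on $(0,1)$. This includes the entropy and the equivocation.
\item The remaining cases are covered by (\ref{frenkel}) and Proposition \ref{p-cmi}A.
\end{itemize}
\end{remark}

\begin{proof}
The states $\tau_\pm=\ep^{-1}\bigl([\rho-\sigma]_\pm+(\ep-d(\rho,\sigma))\rho\bigr)$ satisfy $\rho+\ep\tau_-=\sigma+\ep\tau_+$. Put $p=1/(1+\ep)$ and $\omega=p(\rho+\ep\tau_-)$. By concavity of $u_t$ and $v_t$,
\begin{align*}
(1+\ep)\nu_t(\omega)&\ge\nu_t(\rho)+\ep\nu_t(\tau_-)-(1+\ep)\Delta_pu_t(\rho,\tau_-),\\
(1+\ep)\nu_t(\omega)&\le\nu_t(\sigma)+\ep\nu_t(\tau_+)+(1+\ep)\Delta_pv_t(\sigma,\tau_+).
\end{align*}
Since $\nu_t(\tau_-)\ge0$ and $(1+\ep)h(p)=g(\ep)$, we get
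\begin{equation}\label{pointwise}
\nu_t(\rho)\le\nu_t(\sigma)+\ep\nu_t(\tau_+)+e_t,\qquad e_t\ge0,\qquad\int e_t\,d\mu\le(a+b)g(\ep).
\end{equation}
As $\nu_t(\sigma)+e_t\ge0$, this implies $[\nu_t(\rho)-\ep c_t]_+\le\nu_t(\sigma)+e_t$. Integration gives (\ref{lay-a}), and monotone convergence gives faithfulness. Part B follows from the identity $x-[x-y]_+=\min\{x,y\}$.
\end{proof}

The second lemma needs no formula for $f$.

\begin{lemma}\label{reflect}
Let $f$ be a nonnegative LAA function with constants $a,b$ on the states of $AB$. Assume that $f$ is invariant under unitaries on $A$ and that $f(\varrho)\le cS(\varrho_A)$ for all $\varrho$, where $c>0$. If $S(\rho_A)<+\infty$, then
\begin{equation}\label{refl}
L_f(\rho|\ep)\ge f(\rho)-c\,S_\ep(\rho_A)-(a+b)\bigl(g(\ep)+\ep\ln12\bigr).
\end{equation}
This bound is faithful.
\end{lemma}

\begin{remark}
By (\ref{compare}), the one-sided bound $c\,\ep F_H(E/\ep)+(a+b)g(\ep)$ of \cite{LCB} extends, for such $f$, from quasi-classical pairs to all pairs. The cost is the term $(a+b)\ep\ln12$. We do not know whether this term can be removed.
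\end{remark}

\begin{proof}
Define $\gamma,z,G$ by (\ref{gamma}) with $\varrho=\rho_A$. Operators on $A$ are tensored with $I_B$ where needed. The inequality $S(\varrho_A)\le-\Tr\varrho_A\ln\gamma$ gives
\begin{equation}\label{major}
\tilde f(X)\le c(\ln z\,\Tr X+\Tr GX)\qquad\text{if }X\ge0\text{ and }\supp X_A\subseteq\supp\gamma .
\end{equation}
Let $d(\rho,\sigma)\le\ep$ and fix $\delta>\ep$. We may assume $f(\sigma)<+\infty$. By (\ref{laa}), finiteness of $\tilde f$ passes to sums and to smaller positive operators.

\emph{Step 1: a decomposition with finite values of $f$.} Let $\rho_n\le\rho$ and $\sigma_n\le\sigma$ be partial sums of the spectral decompositions. Put
\[
X_+=[\rho_n-\sigma_n]_++\rho-\rho_n,\qquad X_-=[\rho_n-\sigma_n]_-+\sigma-\sigma_n .
\]
Then $X_+-X_-=\rho-\sigma$, and $\Tr X_+=\Tr X_-<\delta$ for large $n$. The operators $[\rho_n-\sigma_n]_\pm$ are supported in the finite-dimensional range of $\rho_n+\sigma_n$, so $X_\pm$ are dominated by a multiple of $\rho+\sigma$.

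Adding the same multiple of $\rho$ to both, we obtain states $\tau_\pm$ with $f(\tau_\pm)<+\infty$ and $\rho+\delta\tau_-=\sigma+\delta\tau_+$. By (\ref{laa}),
\begin{equation}\label{afw}
f(\rho)-f(\sigma)\le\delta\bigl(f(\tau_+)-f(\tau_-)\bigr)+(a+b)g(\delta).
\end{equation}
Put $R=\rho/\delta$, so that $\tau_+\le R+\tau_-$. We will show that
\begin{equation}\label{goal}
f(\tau_+)-f(\tau_-)\le c(\ln z+\Tr GR)+(a+b)\ln12 .
\end{equation}
Then (\ref{refl}) follows from (\ref{afw}) and (\ref{key}) as $\delta\downarrow\ep$, and faithfulness follows from (\ref{compare}).

\emph{Step 2: choice of the reflection.} Let $0=G_1\le G_2\le\dots$ be the eigenvalues of $G$, and let $P_j$ project onto the first $j$ eigenvectors. Set
\[
x_j=\Tr(I-P_j)\tau_+,\qquad r_j=\Tr(I-P_j)R .
\]
Suppose first that $x_j<r_j$ for all $j$. Then $\gamma$ has infinite rank, $x_j\to0$, and
\[
\Tr G\tau_+=\sum_j(G_{j+1}-G_j)x_j\le\Tr GR .
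\]
In this case (\ref{goal}) follows from (\ref{major}).

Otherwise let $k$ be the least index with $r_k\le x_k$. Write $P=P_k$, $N=I-P$, $x=x_k$, $r=r_k$ and $y=\Tr N\tau_-$. Then
\[
\Tr GP\tau_+P=\sum_{j<k}(G_{j+1}-G_j)(x_j-x)\le\sum_{j<k}(G_{j+1}-G_j)(r_j-r)=\Tr GPRP .
\]
Since $1-x+r\le1$, inequality (\ref{major}) gives
\begin{equation}\label{main-term}
\tilde f(P\tau_+P)+\tilde f(NRN)\le c(\ln z+\Tr GR).
\end{equation}

\emph{Step 3: use of the symmetry.} The operator $U=P-N$ is a unitary on $A$, and $\frac12(\tau+U\tau U)=P\tau P+N\tau N$. Applying (\ref{laa}) to both sides of this identity gives
\begin{align*}
f(\tau_+)&\le\tilde f(P\tau_+P)+\tilde f(N\tau_+N)+a\ln2+b\,h(x),\\
f(\tau_-)&\ge\tilde f(N\tau_-N)-b\ln2-a\,h(y).
\end{align*}
Next, $N\tau_+N+W=NRN+N\tau_-N$ for some $W\ge0$ with $\Tr W=r+y-x\le y$. We have $\tilde h(x,\Tr W)\le g(y)$ and $\tilde h(r,y)\le g(x)$. So (\ref{laa}) yields
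\[
\tilde f(N\tau_+N)\le\tilde f(NRN)+\tilde f(N\tau_-N)+a\,g(y)+b\,g(x).
\]
All these quantities are finite. The maximum of $h+g$ on $[0,1]$ is attained at $1/\sqrt2$ and equals $\ln(3+2\sqrt2)<\ln6$. The last three inequalities and (\ref{main-term}) therefore give (\ref{goal}).
\end{proof}

\section{Characteristics of quantum systems}

\subsection{The relative entropy and the mutual information}

For states $\rho,\omega$ write $D_\omega=D(\cdot\|\omega)$ and
\[
T_\ep(\rho\|\omega)=\int_0^\infty[\lambda_t(\rho,\omega)-\ep]_+\dt .
\]
By monotone convergence, $T_\ep(\rho\|\omega)\to D(\rho\|\omega)\le+\infty$ as $\ep\to0$.

The next proposition collects known ideas. Its inequality uses the layerwise estimate of \cite{HT,BLT}. Its equality case uses the clipping of likelihood ratios from \cite{Hu,MNW}.

\begin{proposition}\label{p-re}
For all states, $L_{D_\omega}(\rho|\ep)\ge T_\ep(\rho\|\omega)$. Equality holds if $[\rho,\omega]=0$ and $\supp\rho\subseteq\supp\omega$.
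\end{proposition}

\begin{proof}
If $d(\rho,\sigma)\le\ep$, then $\lambda_t(\sigma,\omega)\ge[\lambda_t(\rho,\omega)-\ep]_+$. Now use (\ref{frenkel}).

In the commuting case let $p_i,q_i$ be the eigenvalues of $\rho,\omega$ in a common basis. Then $\lambda_t=\lambda_t(\rho,\omega)$ equals $\sum_i[tq_i-p_i]_+$ for $t\le1$ and $\sum_i[p_i-tq_i]_+$ for $t\ge1$. It tends to zero as $t\to0$ and as $t\to\infty$.

If $\ep\ge\lambda_1$, take $\sigma=\omega$. Otherwise choose $r<1<s$ with $\lambda_r=\lambda_s=\ep$, and let $\sigma$ have eigenvalues $\min\{\max\{p_i,rq_i\},sq_i\}$ in the same basis. This adds mass $\ep$ and removes mass $\ep$, so $\sigma$ is a state with $d(\rho,\sigma)=\ep$. It satisfies $\lambda_t(\sigma,\omega)=[\lambda_t-\ep]_+$ for all $t$.
\end{proof}

For the mutual information the reference state moves with $\sigma$, and the minimization is not convex. The next result shows that freezing the reference state costs little.

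\begin{proposition}\label{p-mi}
Let $\rho$ be any $n$-partite state and $\pi=\rho_1\otimes\dots\otimes\rho_n$.

\noindent{\rm A)} The following faithful bound holds:
\begin{equation}\label{mi}
L_I(\rho|\ep)\ge T_\ep(\rho\|\pi)-n\ln(1+\ep).
\end{equation}
If $[\rho,\pi]=0$, then also $L_I(\rho|\ep)\le T_\ep(\rho\|\pi)$.

\noindent{\rm B)} For any $\eta\in(0,1]$, with $\ep'=(1+\eta)\ep$ and $M=2n^2/(\eta^2\ep)$,
\[
L_{D_\pi}(\rho|\ep')-n\ep'\bigl(1+\ln(1+M)\bigr)\le L_I(\rho|\ep)\le L_{D_\pi}(\rho|\ep).
\]
\end{proposition}

\begin{remark}
In both parts the infimum $L_I$ runs over all states of the ball. Part A determines it within $n\ep$ when $[\rho,\pi]=0$.

For other $\rho$ we do not claim that (\ref{mi}) is optimal. In that case part B with $\eta=\ep$ places $L_I$ between the convex minima at radii $\ep+\ep^2$ and $\ep$. The error is $O(\ep\ln(1/\ep))$, uniformly in $\rho$ and in the dimensions.
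\end{remark}

\begin{proof}
Both upper bounds follow from $I\le D_\pi$ and Proposition \ref{p-re}. For the lower bounds let $d(\rho,\sigma)\le\ep$ and put $Y_i=[\sigma_i-\rho_i]_+$, so that $\Tr Y_i\le\ep$.

A) The operator $\omega_i=\rho_i+Y_i$ dominates $\rho_i$ and $\sigma_i$. Hence $\omega=\bigotimes_i\omega_i$ dominates $\pi$ and $\pi_\sigma=\bigotimes_i\sigma_i$. Put $e_t=m_t(\rho,\omega)-m_t(\rho,\pi)\ge0$. Then
\[
m_t(\sigma,\pi_\sigma)\le m_t(\sigma,\omega)\le m_t(\rho,\pi)+e_t+\ep .
\]
Since $\lambda_t(\sigma,\pi_\sigma)\ge0$, it follows that
\begin{equation}\label{mi-point}
[\lambda_t(\rho,\pi)-\ep]_+\le\lambda_t(\sigma,\pi_\sigma)+e_t .
\end{equation}
In finite dimensions, (\ref{chain}) and (\ref{frenkel}) give
\[
\int_0^\infty e_t\dt=-\sum_iD(\rho_i\|\omega_i)\le\sum_i\ln\Tr\omega_i\le n\ln(1+\ep).
\]
Truncating each subsystem preserves $\Tr\omega_i$ and the inequalities $\omega_i\ge\rho_i$. By Fatou's lemma, the bound $n\ln(1+\ep)$ therefore holds in general. Integrating (\ref{mi-point}) gives (\ref{mi}).

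B) We correct the marginals of $\sigma$ with the filter of Datta and Renner \cite{DR}. Put $K_i=M\rho_i+Y_i$. There is a contraction $V_i$ with $V_iK_i^{1/2}=(M\rho_i)^{1/2}$. Operator monotonicity of the square root gives $\Tr V_iK_i\ge M$. As $I-\operatorname{Re}V_i\ge0$, we obtain
\[
M\Tr\rho_i(I-\operatorname{Re}V_i)\le\Tr K_i(I-\operatorname{Re}V_i)\le\ep .
\]

Consider the local channels
\[
\Phi_i(X)=V_iXV_i^*+\Tr[(I-V_i^*V_i)X]\,\rho_i .
\]
For a purification $\psi$ of $\rho$ we have $\langle\psi|\Phi_i(|\psi\rangle\langle\psi|)|\psi\rangle\ge|\Tr\rho_iV_i|^2\ge(1-\ep/M)^2$. By the Fuchs--van de Graaf inequality, $d(\Phi_i(\rho),\rho)\le\sqrt{2\ep/M}=\eta\ep/n$.

Hence $\sigma'=(\bigotimes_i\Phi_i)(\sigma)$ satisfies $d(\rho,\sigma')\le\ep'$ and $I(\sigma')\le I(\sigma)$. Also $\sigma'_i\le(M+1)\rho_i$, because $\sigma_i\le K_i$.

It follows that $\lambda_t(\sigma_i',\rho_i)\le\ep'\min\{1,t\}$, and that this function vanishes for $t\ge M+1$. By (\ref{frenkel}), $D(\sigma'_i\|\rho_i)\le\ep'(1+\ln(1+M))$. Finally, (\ref{chain}) gives
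\[
L_{D_\pi}(\rho|\ep')\le D(\sigma'\|\pi)\le I(\sigma)+n\ep'\bigl(1+\ln(1+M)\bigr).\qedhere
\]
\end{proof}

\subsection{The conditional mutual information}

For a state $\rho$ of $ABC$ and a state $\gamma$ of $A$ define
\[
\nu_t^\gamma(\rho)=m_t(\rho_{AC},\gamma\otimes\rho_C)-m_t(\rho,\gamma\otimes\rho_{BC}).
\]
Equivalently, $\nu_t^\gamma(\rho)=\Tr[\rho-t\gamma\otimes\rho_{BC}]_+-\Tr[\rho_{AC}-t\gamma\otimes\rho_C]_+$.

\begin{proposition}\label{p-cmi}
Let $\rho$ be any state of $ABC$, and let $\gamma$ be any state with $\supp\gamma\supseteq\supp\rho_A$, for instance $\gamma=\rho_A$.

\noindent{\rm A)} We have $\displaystyle I(A\!:\!B|C)_\rho=\int_0^\infty\nu^\gamma_t(\rho)\dt\le+\infty$.

\noindent{\rm B)} The following faithful bound holds:
\begin{equation}\label{cmi}
L_{I(A:B|C)}(\rho|\ep)\ge\int_0^\infty\bigl[\nu_t^\gamma(\rho)-\ep\min\{1,t\}\bigr]_+\dt-2g(\ep).
\end{equation}

\noindent{\rm C)} If $S(\rho_A)<+\infty$, then every state $\sigma$ with $d(\rho,\sigma)\le\ep$ satisfies
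\begin{equation}\label{cmi-marg}
I(A\!:\!B|C)_\rho-I(A\!:\!B|C)_\sigma\le2S_\ep(\rho_A)+2g(\ep)+\ep .
\end{equation}
If $\rho$ is separable between $A$ and $BC$, then $2S_\ep(\rho_A)$ can be replaced by $S_\ep(\rho_A)$.
\end{proposition}

\begin{remark}
In finite dimensions part A is immediate from (\ref{frenkel}). Its content is that it remains true when the two relative entropies behind it are both infinite.

No marginal entropy enters (\ref{cmi}). For example, if $\rho\le M\rho_A\otimes\rho_{BC}$, then (\ref{cmi}) shows that the QCMI drops by at most $\ep(1+\ln M)+2g(\ep)$ on the whole ball.
\end{remark}

\begin{proof}
Write $f$ for the QCMI and $J_\gamma=\int_0^\infty\nu^\gamma_t\,dt/t$. For any state $\gamma$, monotonicity of $m_t$ under $\Tr_B$ gives $0\le\nu_t^\gamma\le\min\{1,t\}$. By Lemma \ref{defect}, these layers satisfy the hypotheses of Lemma \ref{layers} with $a=b=1$ and $c_t=\min\{1,t\}$.

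We first show that
\begin{equation}\label{fJ}
f(\sigma)\ge J_\gamma(\sigma)\qquad\text{for all states }\sigma\text{ and }\gamma .
\end{equation}
Let $\sigma_k$ be obtained from $\sigma$ by truncating $A$, and let $\gamma_k\to\gamma$ be states with support equal to the range of $Q_k$. By (\ref{cond}), $J_{\gamma_k}(\sigma_k)=f(\sigma_k)\le f(\sigma)$. Fatou's lemma gives (\ref{fJ}).

A) It remains to prove $f(\rho)\le J_\gamma(\rho)$. Let $P_k$ project onto the first $k$ eigenvectors of $\gamma$ with positive eigenvalues (onto all of them if there are fewer). Put
\begin{equation}\label{rhok}
\rho^{(k)}=P_k\rho P_k/\Tr P_k\rho .
\end{equation}
Then $\rho^{(k)}\to\rho$. In $\nu_t^\gamma(\rho^{(k)})$ one may replace $\gamma$ by $P_k\gamma$, since the other block does not contribute to the positive parts. So (\ref{cond}) gives $J_\gamma(\rho^{(k)})=f(\rho^{(k)})$.

Suppose first that $B$ has finite dimension $d_B$. By (\ref{fJ}), $J_\gamma\le2\ln d_B$ on all states. Integrating (\ref{pointwise}), we see that $J_\gamma$ changes by at most $2\delta\ln d_B+2g(\delta)$ between states at distance $\delta$. Thus $J_\gamma$ is continuous, and
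\[
f(\rho)\le\liminf_kf(\rho^{(k)})=J_\gamma(\rho).
\]

For arbitrary $B$, let $\Lambda_k$ be truncations of $B$. They leave the first term of $\nu_t^\gamma$ unchanged and do not decrease the second. Hence
\[
f(\rho)\le\liminf_kf(\Lambda_k(\rho))=\liminf_kJ_\gamma(\Lambda_k(\rho))\le J_\gamma(\rho).
\]

B) This follows from (\ref{fJ}), part A and Lemma \ref{layers}A.

C) Take $\gamma,z,G$ from (\ref{gamma}) with $\varrho=\rho_A$. We claim that
\begin{equation}\label{tail}
\int_{z^2}^\infty\bigl(1-m_t(\rho,\gamma\otimes\rho_{BC})\bigr)\dt\le2\Tr G\rho_A .
\end{equation}
Let $\kappa=\rho^{(k)}$ be as in (\ref{rhok}). On the range of $P_k$ put $X=z^2\gamma$ and $X'=\gamma^{-1}$. Then $X\le X'$ because $z\gamma\le I$, and $\kappa\le X'\otimes\kappa_{BC}$ by (\ref{dom}). The latter gives $m_t(\kappa,X'\otimes\kappa_{BC})=1$ for $t\ge1$. Using (\ref{cond}), we get
\begin{align*}
\int_1^\infty\bigl(1-m_t(\kappa,X\otimes\kappa_{BC})\bigr)\dt
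&\le\int_0^\infty\bigl(m_t(\kappa,X'\otimes\kappa_{BC})-m_t(\kappa,X\otimes\kappa_{BC})\bigr)\dt\\
&=\Tr\kappa_A(\ln X'-\ln X)=2\Tr G\kappa_A .
\end{align*}
After rescaling $t$, this is (\ref{tail}) for $\rho^{(k)}$. Since $\Tr G\rho_A^{(k)}\to\Tr G\rho_A$, Fatou's lemma proves (\ref{tail}).

Now split the integral in (\ref{lay-b}) at $t=z^2$. By (\ref{tail}) and (\ref{key}), it is at most
\[
\ep(1+2\ln z)+2\Tr G\rho_A=2S_\ep(\rho_A)+\ep .
\]

If $\rho$ is separable, so is $\kappa$, and then $\kappa\le P_k\otimes\kappa_{BC}$. Repeat the argument with $X=z\gamma$ and $X'=P_k$, splitting at $t=z$.
\end{proof}

The next two examples, both with trivial $C$, show the accuracy of (\ref{cmi-marg}).

\begin{example}
The main term is attained for every marginal $\rho_A$ of finite entropy. Let $\psi$ be a pure state of $AB$ with $\psi_A=\gamma$, where $\gamma$ is given by (\ref{gamma}). Let $\beta$ be a state of $B$ orthogonal to $\psi_B$. Put
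\[
\rho=\ep\psi+(\rho_A-\ep\gamma)\otimes\beta,\qquad\sigma=\rho_A\otimes\beta .
\]
Then $d(\rho,\sigma)=\ep$ and $I(\sigma)=0$. Conditioning on the two orthogonal sectors of $B$ gives $I(\rho)\ge\ep I(\psi)=2S_\ep(\rho_A)$.
\end{example}

\begin{example}
The term $2g(\ep)$ is also needed. Let $H$ be the number operator of an oscillator $A$, so that $F_H=g$, and let $E\ge4$. If $\Tr H\rho_A\le E$, then (\ref{cmi-marg}) and (\ref{compare}) give
\begin{equation}\label{osc}
I(\rho)-I(\sigma)\le2\ep g(E/\ep)+2g(\ep)+\ep .
\end{equation}

Let $\kappa$ be the uniform mixture of $|00\rangle$ and $|11\rangle$, and $\kappa'$ that of $|01\rangle$ and $|10\rangle$. Let $\psi$ be the two-mode squeezed state with $E/(2\ep)$ mean quanta per mode, shifted up by two levels in each mode. Put
\[
\rho=(1-\ep)\kappa+\ep\psi,\qquad\sigma=(1-\ep)\kappa+\ep\kappa' .
\]
Then $\Tr H\rho_A\le2+E/2\le E$, $d(\rho,\sigma)=\ep$ and
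\[
I(\rho)-I(\sigma)=2\ep g(E/(2\ep))+2h(\ep)-\ep\ln2 .
\]
We have $g(2x)\le g(x)+\ln2$ and $g(\ep)-h(\ep)\le2\ep^2$. So (\ref{osc}) is attained within $(1+3\ln2)\ep+4\ep^2$, uniformly in $E\ge4$.
\end{example}

\subsection{Entanglement measures}

Let $E_R(\rho)=\inf D(\rho\|\omega)$, taken over separable states $\omega$, be the relative entropy of entanglement. Let $E_{sq}(\rho)=\frac12\inf I(A\!:\!B|C)$, taken over extensions of $\rho$, be the squashed entanglement.

\begin{proposition}
Let $S(\rho_A)<+\infty$ and $\delta=\sqrt{\ep(2-\ep)}$. The following faithful bounds hold:
\begin{align*}
L_{E_R}(\rho|\ep)&\ge E_R(\rho)-S_\ep(\rho_A)-g(\ep)-\ep\ln12,\\
L_{E_{sq}}(\rho|\ep)&\ge E_{sq}(\rho)-S_\delta(\rho_A)-g(\delta)-\delta/2 .
\end{align*}
\end{proposition}

\begin{proof}
The function $E_R$ is convex and invariant under local unitaries. It inherits the left inequality in (\ref{laa}), with $a=1$, from the functions $D_\omega$ \cite[Proposition 5.24]{OP}. It is at most the entropy of the $A$-marginal: dephase each vector of a pure state decomposition in its Schmidt basis, and use joint convexity of $D$ and concavity of $S$. So Lemma \ref{reflect} applies with $a=c=1$ and $b=0$.

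Now let $d(\rho,\sigma)\le\ep$. By Uhlmann's theorem and the Fuchs--van de Graaf inequalities, every extension of $\sigma$ lies within distance $\delta$ of some extension of $\rho$. This is the argument of \cite{CW}. Apply (\ref{cmi-marg}) to the two extensions and take the infimum.
\end{proof}

\section{Characteristics of discrete random variables}

We identify probability distributions with diagonal states, so that $d$ is the total variation distance. In this section $L_f$ is an infimum over distributions, and
\[
T_\ep(p\|\pi)=\int_0^\infty\Bigl[\min\{1,t\}-\sum_x\min\{p(x),t\pi(x)\}-\ep\Bigr]_+\dt .
\]

\begin{proposition}\label{p-cl}
{\rm A)} For any distribution $p$ of $(X,Y)$, with $\pi(x,y)=p(x)p(y)$,
\[
T_\ep(p\|\pi)-2\ep\le L_{I(X:Y)}(p|\ep)\le T_\ep(p\|\pi).
\]
{\rm B)} For any distribution $p$ of $(X,Y,Z)$, with $\pi(x,y,z)=p(x,z)p(y|z)$,
\[
T_\ep(p\|\pi)-3\ep\le L_{I(X:Y|Z)}(p|\ep)\le T_\ep(p\|\pi).
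\]
\end{proposition}

\begin{proof}
The minimizer in Proposition \ref{p-re} is diagonal, so part A follows from Proposition \ref{p-mi}A. The upper bound in B follows in the same way, because $I(X\!:\!Y|Z)_q\le D(q\|\pi)$ for every $q$.

For the lower bound in B let $d(p,q)\le\ep$. Conditional distributions on null events are chosen arbitrarily. Put $\pi_q(x,y,z)=q(x,z)q(y|z)$, so that $I(X\!:\!Y|Z)_q=D(q\|\pi_q)$. The summable array
\[
\omega(x,y,z)=\max\{p(x,z),q(x,z)\}\,\max\{p(y|z),q(y|z)\}
\]
dominates $\pi$ and $\pi_q$. Hence (\ref{mi-point}) holds for $p,q,\pi_q$ with $e_t=m_t(p,\omega)-m_t(p,\pi)$. Termwise integration and Jensen's inequality give
\begin{align*}
\int_0^\infty e_t\dt=\sum p\ln\frac\omega\pi
&\le\ln\sum_{x,z}\max\{p(x,z),q(x,z)\}\\
&\quad+\ln\sum_{y,z}p(z)\max\{p(y|z),q(y|z)\}.
\end{align*}
The first sum on the right is at most $1+\ep$. The distributions $p(y,z)$ and $p(z)q(y|z)$ are both within $\ep$ of $q(y,z)$, so the second sum is at most $1+2\ep$. The integral is therefore at most $3\ep$, and integrating (\ref{mi-point}) completes the proof.
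\end{proof}

\begin{example}\label{ex-cl}
Let $X=(W,U)$ and $Y=(W,V)$, where $W,U,V$ are independent, $W$ is uniform on $k\ge2$ values, and $U,V$ have infinite entropy. Then $I(X\!:\!Y)_p=\ln k$ and $m_t(p,\pi)=\min\{1,t/k\}$. For $\ep\le1-1/k$, Proposition \ref{p-cl} gives
\[
\ep\ln(k-1)+h(\ep)\le\ln k-L_{I(X:Y)}(p|\ep)\le\ep\ln(k-1)+h(\ep)+2\ep .
\]

The rank and energy bounds of \cite{LLB,LCB,AV} do not apply to $p$. The universal bound (\ref{old}) and its refinement in \cite{AV} lose at least $\tilde I(p\wedge\ep)\ge\|p\wedge\ep\|_1\ln k$. Since
\[
\int_0^1\|p\wedge t\|_1\dt=1+S(p)=+\infty,
\]
that loss is not even $O(1/\ln^2\ep)$ as $\ep\to0$. The true loss is $\ep\ln(1/\ep)+O(\ep)$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AF} R.~Alicki, M.~Fannes, Continuity of quantum conditional information, J. Phys. A 37, L55 (2004).
\bibitem{BCKLZ} M.~Berta, P.~Costa Rico, G.~Kossmann, L.~Lami, J.A.~Zeiss, Sharp continuity of quantum conditional entropy, arXiv:2607.24687.
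\bibitem{BLT} M.~Berta, L.~Lami, M.~Tomamichel, Continuity of entropies via integral representations, arXiv:2408.15226.
\bibitem{CW} M.~Christandl, A.~Winter, ``Squashed entanglement'': an additive entanglement measure, J. Math. Phys. 45, 829 (2004).
\bibitem{DR} N.~Datta, R.~Renner, Smooth entropies and the quantum information spectrum, IEEE Trans. Inf. Theory 55, 2807 (2009).
\bibitem{F} P.E.~Frenkel, Integral formula for quantum relative entropy implies data processing inequality, Quantum 7, 1102 (2023).
\bibitem{HT} C.~Hirche, M.~Tomamichel, Quantum R\'enyi and $f$-divergences from integral representations, arXiv:2306.12343.
\bibitem{Hu} P.J.~Huber, A robust version of the probability ratio test, Ann. Math. Statist. 36, 1753 (1965).
\bibitem{J} A.~Jen\v{c}ov\'a, Recoverability of quantum channels via hypothesis testing, Lett. Math. Phys. 114, 31 (2024).
\bibitem{K} A.A.~Kuznetsova, Conditional entropy for infinite-dimensional quantum systems, Theory Probab. Appl. 55, 709 (2011).
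\bibitem{MNW} R.~van der Meer, N.H.Y.~Ng, S.~Wehner, Smoothed generalized free energies for thermodynamics, Phys. Rev. A 96, 062135 (2017).
\bibitem{OP} M.~Ohya, D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{CMI} M.E.~Shirokov, Measures of correlations in infinite-dimensional quantum systems, Sb. Math. 207, 724 (2016).
\bibitem{CHI} M.E.~Shirokov, Tight continuity bounds for the quantum conditional mutual information, for the Holevo quantity and for capacities of quantum channels, arXiv:1512.09047.
\bibitem{AAFW} M.E.~Shirokov, Advanced Alicki-Fannes-Winter method for energy-constrained quantum systems and its use, arXiv:1907.02458.
\bibitem{LCB} M.E.~Shirokov, Close-to-optimal continuity bound for the von Neumann entropy and other quasi-classical applications of the Alicki-Fannes-Winter technique, arXiv:2207.08791.
\bibitem{LLB} M.E.~Shirokov, Local lower bounds on characteristics of quantum and classical systems, arXiv:2210.11462.
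\bibitem{AV} M.E.~Shirokov, The Alicki-Fannes-Winter technique in the quasi-classical settings: advanced version and its applications, arXiv:2505.00882.
\bibitem{W} A.~Winter, Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints, arXiv:1507.07775.
\end{thebibliography}

\end{document}
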